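\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\def\Z{\mathbb Z}\def\R{\mathbb R}\def\Q{\mathbb Q}\def\T{\mathbb T}\def\E{\mathbb E}
\def\ee{\mathbf e}\def\eps{\varepsilon}
\DeclareMathOperator{\val}{val}\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{On admissible subsets of a set of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set of positive integers is called {\em admissible} if any two of its subsets with the same sum have the same cardinality.

Let $h(n)$ be the largest size of an admissible subset that can be found in every set of $n$ positive integers. Erd\H{o}s asked for an estimate of $h(n)$, and Straus proved in 1966 that $h(n)=O(\sqrt n)$.

We prove that $h(n)=O(\sqrt{n/\log n}\,\log\log n)$. Hence the order of Straus's bound is not the true one, and $h(n)=\sqrt n/(\log n)^{1/2+o(1)}$.
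\end{abstract}

\section{Introduction}

A {\em signed sum} of a finite subset $B$ of an abelian group is an expression $\sum_{b\in B}\eps_bb$ with $\eps_b\in\{0,\pm1\}$. Its {\em weight} is $\sum\eps_b$. The set $B$ is {\em admissible} if every vanishing signed sum has weight zero. Let $h(n)$ be the largest integer such that every set of $n$ positive integers has an admissible subset of size $h(n)$.

Erd\H{o}s \cite{E} asked for an estimate of $h(n)$ and showed that $n^{1/3}\ll h(n)\ll n^{5/6}$. The question is Problem 789 in \cite{B}. Straus \cite{St} obtained $h(n)\ll\sqrt n$ by considering $\{1,\dots,n\}$, and Deshouillers and Freiman \cite{DF} showed that the largest admissible subset of this interval has $(2+o(1))\sqrt n$ elements.

Choi \cite{Cho} raised the lower bound to $(n\log n)^{1/3}$. The best lower bound known to us is $h(n)\gg\sqrt{n\log\log n/\log n}$, announced by Korsky \cite{K}. We quote it from memory and do not use it. To our knowledge the order of Straus's upper bound has not been improved.

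We determine $h(n)$ up to a factor $\log\log n$.

\begin{theorem}\label{main}
For large $n$,
$$\sqrt{\frac n{\log n}}\ll h(n)\ll\sqrt{\frac n{\log n}}\,\log\log n .$$
\end{theorem}

Only the upper bound is new. We expect it to be sharp.

\begin{conj}
$h(n)\gg\sqrt{n/\log n}\,\log\log n$.
\end{conj}

Any $k$ integers in a nonzero residue class modulo a prime $p>k$ are admissible. So if $n/k^2$ is large, a set without admissible $k$-subsets must have varied $p$-adic valuations at all primes $p$ of size about $k$. We construct a random set which has this property and nevertheless has few subset sums. The method of Erd\H{o}s and Heilbronn then shows that much of a large admissible subset lies in one class modulo a prime much smaller than $k$, and this leads to a contradiction.

\section{Some tools}

Put $\T=\R/\Z$ and $\ee(x)=\exp(2\pi ix)$. Characters take values in $\T$. We write $\|\cdot\|$ for the sup-distance to $0$ in $\T^d$, and $|\cdot|_p$ for the $\ell_p$-norm. Besides the classical theorems of Chernoff, Bernstein, Berry--Esseen and Minkowski, we use three known facts.

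\begin{itemize}
\item[(T1)] (Matrix Bernstein inequality \cite{T}.) Let $Z_i$ be independent $a\times b$ matrices with mean zero and norm at most $R$. If $\sum\E Z_iZ_i^T$ and $\sum\E Z_i^TZ_i$ have norm at most $V$, then $\sum Z_i$ has norm at least $x$ with probability at most $(a+b)\exp(-x^2/(2V+Rx))$.
\item[(T2)] (Esseen's inequality.) A probability measure $\nu$ on $\T^d$ gives mass $O_d(N^{-d}\sum_{|j|_\infty\le N}|\hat\nu(j)|)$ to each ball of radius $2/N$.
\item[(T3)] (Lower bound sieve \cite{FI}.) If a random integer is divisible by $q$ with probability $1/q+O(k^{-300})$ for all $q\le k^{200}$, then with probability $\gg1/\log k$ it has no prime factor up to $k^2$.
\end{itemize}

Write $\lambda_S(y)=|(S+y)\setminus S|$. Enlarging a set of sums by an element with large $\lambda_S$, and estimating $\lambda_S$ by averaging, is the method of \cite{EH,O}; see also \cite{HLS}. We alternate it with the intersection step of Szemer\'edi's cube lemma \cite{Sz}. Let $\Spec(B)$ be the set of characters $\theta$ with $|\sum_{b\in B}\ee(\theta b)|\ge|B|/2$.

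\begin{lem}\label{cube}
In a finitely generated abelian group, let $B$ be a $k$-set with $2^{o(k)}$ subset sums, and let $Y$ be a list of $o(k)$ elements. Suppose that each $\theta\in\Spec(B)$ has $\|\theta y\|>1/100$ for at most $E$ members $y$ of $Y$. Then, after deleting at most $10E$ members of $Y$, the following holds. If $y$ is a signed sum of $Y$ and $\|\theta y_0\|\le1/100$ for all $\theta\in\Spec(B)$, then $y+y_0$ is a signed sum of $B$ of weight zero.
\end{lem}

\begin{proof}
Start with $S=\{0\}$ and apply the following steps while possible. If unused $b,b'\in B$ have $\lambda_S(b-b')>|S|/100$, use them and replace $S$ by $(S+b)\cup(S+b')$. If an unused $y\in Y$ has $\lambda_S(y)\le|S|/2$, use it and replace $S$ by $S\cap(S-y)$.

After $i$ steps of the first kind, an element of $S$ plus a subset sum of used members of $Y$ is always a sum of $i$ distinct used elements of $B$. Thus $1.01^i2^{-|Y|}\le|S|\le2^{o(k)}$, and $i=o(k)$.

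For the final $S$, Parseval's identity gives a probability measure $\sigma$ with
$$\lambda_S(y)/|S|=\int(1-\cos2\pi\theta y)\,d\sigma(\theta).$$
Averaging over differences of unused elements of $B$ shows that $\sigma$ has mass at most $1/50$ outside $\Spec(B)$. Hence $\lambda_S(y_0)<|S|$, so $y_0\in S-S$. If more than $10E$ members of $Y$ were unused, their average $\lambda_S/|S|$ would be at most $0.04+0.002+0.2<1/2$, which is impossible. Delete the unused members.
\end{proof}

\begin{lem}\label{lin}
Let $C\subset\Z^X$ be a lattice such that every point of its real span is within sup-distance $R/100$ of $C$. Let $\theta$ be a character of $C$ with $\|\theta c\|\le\eta\le1/10$ for $|c|_\infty\le R$. Then $\theta c=\xi\cdot c\bmod1$ for some $\xi\in\R^X$ with $|\xi|_1\le10\eta/R$.
\end{lem}

\begin{proof}
Join $0$ to $c$ by a path in $C$ with steps of norm at most $R/4$. Let $F(c)$ be the sum of the values of $\theta$ on the steps, represented in $[-\eta,\eta]$. The sum around a triangle with sides at most $R$ is zero. A closed path can be filled with such triangles: triangulate its cone finely and round the vertices to $C$. So $F$ is a well defined homomorphism to $\R$. We have $|F(c)|\le\eta(10|c|_\infty/R+1)$, and homogeneity removes the $1$. Apply the Hahn--Banach theorem.
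\end{proof}

\begin{lem}\label{flow}
Delete $E\le v/(100\log_2v)$ edges from the hypercube with $v$ vertices. There is a set $V$ of at least $v-2E$ vertices such that every $F:V\to\Z$ with sum zero is the boundary of an integer flow on the remaining edges, with values at most $2|F|_\infty$.
\end{lem}

\begin{proof}
A set $U$ with $|U|\le v/2$ originally has at least $|U|$ boundary edges. Let $U_0$ be a largest such set with at most $|U_0|/2$ remaining boundary edges, and let $V$ be its complement. Then $|U_0|\le2E$. Each $U\subset V$ with $|U|\le v/2$ sends at least $|U|/2$ remaining edges to $V\setminus U$. For $|U|\le v/4$ this follows from maximality, and otherwise from $|U|-E-2E\log_2v\ge|U|/2$. Apply the max-flow min-cut theorem.
\end{proof}

We include a proof of the lower bound, in a form weaker than that of \cite{K}.

\begin{lem}\label{lower}
Let $k$ be large. If a set $A$ of $n$ positive integers has no admissible $k$-subset, then $n\ll k^2\log k$.
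\end{lem}

\begin{proof}
We may assume $n\le k^3$. A maximal subset $D$ with distinct subset sums has $|D|<k$, and each $a\in A$ is a signed sum of $D$, with coefficient vector $v_a$ say. Let $W$ be spanned by the vectors $\sum\eps_av_a$ coming from vanishing signed sums with at most $k$ terms. No $v_a$ lies in $W$. By Cramer's rule there is an integer vector $f\perp W$ with entries $k^{O(k)}$ and all $f\cdot v_a\ne0$. Each $f\cdot v_a$ has $O(k)$ prime factors above $k$, so some prime $k<p\ll k\log k$ divides at most half of them. Then $n/2p$ of them share a nonzero residue modulo $p$, and any $k$ corresponding elements of $A$ are admissible.
\end{proof}

\section{The construction}

Suppose that the upper bound of Theorem \ref{main} fails. Then, along a sequence of $n$, there is $\omega\to\infty$ with $\omega\le\log\log n$ such that
$$h(n)\ge5k,\qquad k=\lceil\omega^2\sqrt{n/\log n}\,\log\log n\rceil .$$
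Fix a small constant $\gamma>0$ and a large integer $c_0$, and put
$$P=\lceil(\log k)^\omega\rceil,\quad L=P^7,\quad t=P^{c_0},\quad s=\lceil k^\gamma\rceil,\quad d=100,\quad\delta=\omega^{-1/3},$$
$$m=2r=2\lceil k/(L\omega\log P)\rceil,\quad m_0=\lfloor m/P^2\rfloor,\quad K=\sqrt\omega\,n/k .$$
Thus $\log k=P^{o(1)}$, $t=k^{o(1)}$, $Lm\log t=o(k)$, $n\asymp k^2\log k/(\omega\log P)^2$ and $k\le K\le k\log k$. The exponents in $P^{O(1)}$ and $s^{O(1)}$ never depend on $c_0$ or $\gamma$, and we take $c_0$ so large that $P^{O(1)}\le t^{0.001}$.

\subsection*{A matrix}

We choose a random $m\times m$ matrix with rows $c_1,\dots,c_r,f_1,\dots,f_r$. Start with independent entries in $\{0,\pm1\}$, where each sign has probability $P/m$ in the rows $c_i$ and $s^2/m$ in the rows $f_i$. Then add $\lceil\sqrt P\log k\rceil$ to coordinate $r+i$ of $c_i$, and add $sP$ to coordinate $i$ of $f_i$.

The $c_i$ are the {\em checks}. A {\em codeword} is a vector $\xi$ in $\R^m$ or $\T^m$ orthogonal to all checks; in the second case we represent its entries in $(-\frac12,\frac12]$. Let $\xi^{[i]}$ be $\xi$ with its $i$ entries of largest modulus replaced by zero. Let $|z|_*$ be the sup-distance from $z$ to the real span of the checks. The next proof follows the theory of expander codes \cite{SS,GLR}.

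\begin{lem}\label{code}
With probability $1-O(1/k)$, all rows have $\ell_1$-norm at most $s^3$, all singular values lie in $[1,3sP]$, and the following hold.
\begin{itemize}
\item[(a)] Codewords satisfy $|\xi^{[i]}|_2\le(Pm/(i+1))^{o(1)}|\xi^{[m_0]}|_2$ for $0\le i\le m_0$. In particular a nonzero codeword has more than $m_0$ nonzero entries.
\item[(b)] Real codewords satisfy $|\xi_S|_1\le P^2(|S|/m)^{1/3}|\xi|_1$ for all sets $S$ of coordinates. For all $z$ we have $|z|_*\le k^{-1/2+o(1)}|z|_2$ and $|z|_*\le P^3|z|_\infty^{2/3}(|z|_1/m)^{1/3}$.
\item[(c)] Let $|S|\le m_0$. Each $z\in\Z^m$ agrees on $S$ with an integer combination of checks of sup-norm at most $2|z_S|_\infty+3P$. There is also a linear map $\pi$ with $(\pi z)_S=0$ and $|z-\pi z|_*=0$, of norm at most $3$ on $\ell_\infty$ and $k^{o(1)}$ on $\ell_2$.
\item[(d)] At most $P^r$ characters of $\Z^m$ take given values on the checks and on the first $r$ coordinates.
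\end{itemize}
\end{lem}

\begin{proof}
By (T1) the random parts of the two halves have norms at most $\frac14\sqrt P\log k$ and $sP/4$. This gives the singular values. It also shows that the check matrix $M$ has norm at most $2\sqrt P\log k$ and that its last $r$ columns are independent, whence (d). Chernoff's bound gives the row norms, and shows that the columns of $M$ have $\ell_1$-norm at most $1.1P$.

Call a check {\em private} to $e\in S$ if it is $\pm1$ at $e$ and zero on the rest of $S$. Let $S'\subset S$, with $|S|\le m_0$ and $|S'|>|S|/\sqrt P$. The number of checks private to members of $S'$ is a sum of independent indicators, with mean at least $(1-o(1))P|S'|$. It is below $0.9P|S'|$ with probability $\exp(-\Omega(\sqrt P|S|))$. By a union bound, in every $S$ with $|S|\le m_0$ at most $|S|/\sqrt P$ elements have fewer than $0.9P$ private checks. Denote the set of these elements by $S'$.

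If $S$ indexes the $i$ largest entries of a codeword, the private checks give
$$0.9P|\xi_{S\setminus S'}|_2^2\le|M\xi^{[i]}|_2^2\le4P\log^2k\,|\xi^{[i]}|_2^2 .$$
So replacing $i$ by $\lfloor i/\sqrt P\rfloor$ multiplies $|\xi^{[i]}|_2$ by $O(\log k)$, and iteration gives (a).

Since $|\xi^{[m_0]}|_2\le|\xi|_1/\sqrt{m_0}$, real codewords have $|\xi|_2\le k^{-1/2+o(1)}|\xi|_1$, and Cauchy--Schwarz on dyadic ranges gives the first claim of (b). The other claims follow because $|z|_*$ is the maximum of $\xi\cdot z/|\xi|_1$ over real codewords, and $\xi\cdot z\le|z|_\infty|\xi_S|_1$ for some $S$ of size $\lceil|z|_1/|z|_\infty\rceil$.

For (c) put $S_0=S$ and $S_{i+1}=S_i'$, and treat the sets $S_i\setminus S_{i+1}$ in decreasing order of $i$. Correct the entry at $e$ by sharing the required amount, as evenly as possible, among its private checks relative to $S_i$. This does not disturb the entries already treated. The checks used earlier have total modulus at most $0.2P$ at $e$. By induction all coefficients are at most $|z_S|_\infty/(0.7P)+2$, which proves the first claim. Sharing exactly evenly, and subtracting the result from $z$, defines $\pi$. Each of the $O(\log k/\log P)$ rounds multiplies the $\ell_2$-norm by $O(\log k)$.
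\end{proof}

We identify coordinates with unit vectors. For a character $\theta$ of $\Z^m$ put $\langle\theta\rangle=(\frac1m\sum_e\|\theta e\|^2)^{1/2}$. Call $\theta$ {\em small} if $\langle\theta\rangle\le P^{-3}$ and {\em tiny} if $\langle\theta\rangle\le P/s$. Note that
\begin{equation}\label{row}
|\E\,\ee(\theta f_i)|\le\exp(-16s^2\langle\theta\rangle^2)\le2^{-P}\quad\text{if }\langle\theta\rangle>P/8s .
\end{equation}
The counting in the next proof is in the spirit of \cite{KKS}.

\begin{lem}\label{gen}
Some matrix satisfies Lemma \ref{code} and the following.
\begin{itemize}
\item[(a)] Let $\theta:\Z^m\to\T^d$ vanish on all but $\delta m$ rows. Let $Z\subset[-k,k]^d\cap\Z^d$ satisfy $\langle j\cdot\theta\rangle\le P^{-4}$ for $j\in Z$. Then there is $Z_1\subset Z$ with $|Z_1|\ge s^{-7d}|Z|$ such that $j\cdot\theta$ is tiny for $j\in Z_1-Z_1$.
\item[(b)] Let $\xi_0,\dots,\xi_d\in(-\frac12,\frac12]^m$ represent tiny characters vanishing outside a common set of $\delta m$ rows. If $\xi=\sum a_i\xi_i\in\Z^m$ with integers $|a_i|\le k^{200}$, then $\xi$ has at most $m/P^5$ nonzero entries.
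\item[(c)] No nonzero small character of order at most $k^{200}$ vanishes on the checks and on all but $m/s$ rows $f_i$.
\item[(d)] The determinant has no prime factor up to $k^2$.
\end{itemize}
\end{lem}

\begin{proof}
We first prove that the following holds with probability $1-O(1/k)$.

\smallskip
$(*)$ {\em Let $q\le k^{300}$, and let $W$ be a generalized arithmetic progression of rank at most $d+1$ in $H=(q^{-1}\Z/\Z)^d$. If $\theta:\Z^m\to H$ maps all but $2\delta m$ rows into $W$, then the small characters $j\cdot\theta$ are covered by $|W|^2\sqrt s$ sets of diameter at most $P/2s$.}
\smallskip

Fix the checks. Let $N_1$ and $N_2$ count the $j\in(\Z/q\Z)^d$ with $\langle j\cdot\theta\rangle$ at most $2P^{-3}$ and $P/8s$ respectively. By packing, $N_1/N_2$ sets suffice. Fix $q,W,N_1,N_2$; there are $k^{O(1)}$ choices. By \eqref{row} each value of $\theta f_i$ has probability at most $2N_2q^{-d}$. So a given $\theta$ satisfies the hypothesis with probability at most $(k^{o(1)}|W|N_2q^{-d})^r$.

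To count the $\theta$, sample $j_1,\dots,j_P$ from the set counted by $N_1$, and let $\Omega$ consist of the $\beta\in H$ with $\sum_i\cos2\pi j_i\cdot\beta\ge3P/4$. By Parseval's identity, $\cos2\pi j\cdot\beta$ has mean at least $1/2$ on this set for at most $4q^d/N_1$ elements $\beta$. Any other $\beta$ lies in $\Omega$ with probability at most $\exp(-P/32)$. So $|\Omega|\le5q^d/N_1$ for some sample. All but $O(m/P^6)$ of the values $\theta e$ lie in $\Omega$. Specify the sample, the values on the first $r$ coordinates and the values on the checks. By Lemma \ref{code}(d) there are at most $(k^{o(1)}|W|q^d/N_1)^r$ possible $\theta$. A union bound excludes $N_1/N_2>|W|^2\sqrt s$, proving $(*)$.

For (a), round the values $\theta e$ to multiples of $1/q$, where $q=k^3$, and apply $(*)$ with $W=q^{-1}\{-s^3,\dots,s^3\}^d$.

For (b), the bound on singular values shows that, on all but $2\delta m$ rows, every $\xi_i$ takes an integer value of modulus at most $P^3$. So $(*)$ applies to $(\xi/q,0,\dots,0)$ with $q=k^{300}$ and $|W|=k^{o(1)}$. If $\xi$ has more than $m/P^5$ nonzero entries, then by averaging some multiple of $\xi/q$ is not small. Since $\langle\xi/q\rangle\le1/k$, the norms of the multiples are $1/k$-dense in $[0,P^{-3}]$. The cover then needs $\gg s/P^4$ sets, a contradiction.

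By (b) and Lemma \ref{code}(a), statement (c) holds with ``tiny'' in place of ``small''. So a counterexample to (c), of order $q$, has no nonzero tiny multiple. By \eqref{row}, a given such character vanishes on enough rows with probability at most $(5/q)^r$. Lemma \ref{code}(a) gives $q\ge P^2/2$. So there are $O(1+q/P^3)^r=O(q/P^2)^r$ choices for the first $r$ coordinates, and $O(q/P)^r$ candidates. Thus (c) holds with probability $1-O(1/k)$.

For (d), expose the rows in order. A vector with independent entries, each taking any given value with probability at most $1-\alpha$, lies in a subspace of codimension $\nu$ with probability at most $(1-\alpha)^\nu$ (condition on the free coordinates, as in \cite{Od}). So, with probability $1-O(1/k)$, all but the last $\lfloor m/s\rfloor$ rows are independent modulo every prime $p\le k^2$. By (c) we may also assume that no nonzero small character of order at most $k^{200}$ vanishes on these rows.

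By \eqref{row}, a later row falls modulo $p$ into the span of its predecessors, of codimension $\nu$, with probability at most $p^{-\nu}+2^{-P}$. Since $\sum_p\sum_{\nu\ge2}p^{-\nu}<11/12$, with probability $\gg1$ the first $m-1$ rows are independent modulo all $p\le k^2$. Let $\varphi:\Z^m\to\Z$ be a surjection vanishing on them. By \eqref{row} and (T3), $\varphi(f_r)$ has no prime factor up to $k^2$ with probability $\gg1/\log k$. This exceeds the probability that any other assertion fails.
\end{proof}

\subsection*{A chain of groups}

Let $X$ be the disjoint union of $L$ ordered {\em blocks} of $m$ coordinates, each with a copy of this matrix. Checks, codewords and $|\cdot|_*$ extend to $X$ block by block.

Let $k/P^6<p\le K$ be prime. We {\em attach} $p$ to the blocks in one residue class modulo $\lceil Lp/K\rceil$, choosing the classes cyclically among the primes with the same modulus. By Mertens' theorem each block receives $O(L+K\log P/(L\log k))=O(m/\sqrt\omega)$ primes.

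Write $p=\sum_{i=0}^{l}p_is^i$ in base $s$, with $p_l\ne0$. In the $\nu$-th block attached to $p$, reserve $l+1$ of the rows $f_i$, call them $f^0_{p,\nu},\dots,f^l_{p,\nu}$, and put $\val f^i_{p,\nu}=s^ip^{-\nu}$. Fewer than $\delta m$ rows of a block are reserved. Give value zero to all other rows, including the checks. This defines a homomorphism $\val:\Z^X\to\Q$ with $|\val e|\le\sqrt m$.

Put $L'=L\lceil k^{1/5}\rceil$ and $L_p=\min(k^{1/5},k/(p\log^2k))$. For $1\le\ell\le L'$ let $X_\ell$ be the union of the first $\lceil\ell L/L'\rceil$ blocks, and put
$$Q_\ell=\prod_{p\le k/P^6}p^{\lceil\ell L_p/L'\rceil},\qquad T_\ell=2^{P\ell},\qquad G_\ell=\Z^{X_\ell}\times Q_\ell^{-1}\Z .$$
These groups increase with $\ell$, and $\log(Q_\ell T_\ell)=O(k/\log k)$. For $g=(x,w)$ write $x_g=x$ and $\val g=\val x+w$.

The {\em relations} are the unreserved rows $f_i$ and the elements
$$sf^i_{p,\nu}-f^{i+1}_{p,\nu}\quad(i<l),\qquad\sum_ip_if^i_{p,\nu}-f^0_{p,\nu-1},$$
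where $f^0_{p,0}=(0,1)$. They have value zero, and their $x$-parts form a matrix of norm at most $s^3$. A homomorphism on $G_\ell$ is {\em exact} if it vanishes on the checks and relations in $G_\ell$.

\begin{lem}\label{rel}
\begin{itemize}
\item[(a)] Given reals $\beta_v$ indexed by the relations in $G_\ell$, there is a real codeword $\xi$ with $\xi\cdot x_v=\beta_v$ and $|\xi|_2\le s|\beta|_2$.
\item[(b)] An exact homomorphism whose image has order at most $k^2$ factors through $\val$.
\item[(c)] Suppose that an exact character $\theta$ vanishes on $(0,1)$, and consider the first block on which it is nonzero. There $\|\theta e\|\ge k^{-1/2}s^{-4}$ for at least $m_0$ coordinates. If the restriction to this block is small, its order exceeds $k^{200}$.
\end{itemize}
\end{lem}

\begin{proof}
(a) We solve for $y^i_\nu=\xi\cdot f^i_{p,\nu}$. Let $b_\nu$ be the largest $|\beta_v|$ among the relations belonging to $(p,\nu)$. The first $l$ equations give $y^i_\nu=s^{i-l}y^l_\nu+O(b_\nu/s)$. The last then gives $|y^l_\nu|\le|y^0_{\nu-1}|+O_\gamma(b_\nu)$, where $y^0_0=0$. Hence $|y^0_\nu|\le|y^0_{\nu-1}|/s+O_\gamma(b_\nu)$, and $|y|_2=O_\gamma(|\beta|_2)$. Now use the bound on the least singular value.

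(b) Modulo checks and relations, the subgroup generated by the rows and by $Q_\ell^{-1}\Z$ is presented by generators $u=(0,1/Q_\ell)$ and $u_p$, with $p^{\nu_p}u_p=Q_\ell u$. The primes $p$ are distinct and do not divide $Q_\ell$. So this quotient is infinite cyclic, and $\val$ is injective on it. The index of the subgroup is a power of the determinant, and Lemma \ref{gen}(d) applies.

(c) The representative $\xi$ of the restriction takes integer values on the checks and relations of the block, not all zero. So $|\xi|_2\ge s^{-3}$, and Lemma \ref{code}(a) gives the first claim. On a row reserved for $p$ the value of $\theta$ has order dividing $p$. If the restriction has order at most $k^{200}$, it is therefore nonzero on only $O_\gamma(1)$ rows, and Lemma \ref{gen}(c) applies.
\end{proof}

\subsection*{A random set}

Let $\mu_\ell$ be the law of $(x,w)\in G_\ell$ defined as follows. The entries of $x$ are independent in $\{0,\pm1\}$, each sign having probability $t/m$. Independently, $w$ is a sum of $P$ independent uniform elements of $Q_\ell^{-1}\Z\cap[-T_\ell,T_\ell]$. Then $|\val|\le2PT_\ell$ on the support, and
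\begin{equation}\label{four}
|\hat\mu_\ell(\theta)|>2^{-P}\ \Longrightarrow\ \sum_{e\in X_\ell}\|\theta e\|^2\le\frac{Pm}{16t},\quad\|\theta(0,1/Q_\ell)\|\le\frac1{Q_\ell T_\ell}.
\end{equation}

Let $A$ consist of $2n$ independent samples, each obtained by choosing a uniform {\em layer} $\ell\le L'$ and then sampling from $\mu_\ell$. With probability $1-o(1)$ their values are distinct and nonzero, and all $|x_a|_1\le3tL$. Counting lattice points in an $\ell_1$-ball shows that any $k$ elements of $A$ have at most $O(tk/m)^{Lm}2^{o(k)}=2^{o(k)}$ subset sums.

The next three lemmas also hold with probability $1-o(1)$. We fix $A$ satisfying all these statements.

\begin{lem}\label{dens}
Let $\psi:G_{\ell_2}\to\T^d$ be a homomorphism, $\tau\in\T^d$ and $1/k\le\epsilon\le1$. If $k/2$ elements of $A$ with layers in $[\ell_1,\ell_2]$ satisfy $\|\psi a-\tau\|\le\epsilon$, then $\sum_{\ell=\ell_1}^{\ell_2}\mu_\ell(\|\psi a-\tau\|\le2\epsilon)\ge L'k^{-1-o(1)}$.
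\end{lem}

\begin{proof}
Round $\tau$, $\epsilon$ and the $\psi e$ with mesh $k^{-3}$, and $\psi(0,1/Q_{\ell_2})$ with mesh $1/(k^3Q_{\ell_2}T_{\ell_2})$. This leaves $k^{o(k)}$ events. An event of probability $\alpha$ contains $k/2$ samples with probability $O(n\alpha/k)^{k/2}$.
\end{proof}

The following argument with Riesz products is modelled on Chang's lemma \cite{Cha}.

\begin{lem}\label{spec}
Let $B\subset A$ consist of $k$ elements of layer at least $\ell$. There is $\Phi=(\theta_1,\dots,\theta_D):G_{L'}\to\T^D$, with $D\le\log^2k$, such that each $\theta\in\Spec(B)$ is a signed sum of the $\theta_i$ plus a character $\zeta$ with
\begin{equation}\label{negl}
\sum_{e\in X_\ell}\|\zeta e\|^2\le Pm/t,\qquad\|\zeta(0,1/Q_\ell)\|\le2/(Q_\ell T_\ell).
\end{equation}
\end{lem}

\begin{proof}
Take a maximal family in $\Spec(B)$ of which no nontrivial signed sum satisfies \eqref{negl}. It suffices to exclude such a family of size $D=\lceil\log^2k\rceil$. Round its members with mesh $t^{-2}$ on $X$ and mesh $1/(kQ_{L'}T_{L'})$ on $(0,1/Q_{L'})$. There are $2^{o(Dk)}$ rounded families. For suitable multiples $\beta_i$ of $1/100$ we have $\sum_{b\in B}\cos2\pi(\theta_ib-\beta_i)\ge0.49k$.

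Put $F(a)=\prod_i(1+\frac14\cos2\pi(\theta_ia-\beta_i))$. From $\log(1+x)\ge x-x^2$ we get $\prod_{b\in B}F(b)\ge\exp(Dk/20)$. By \eqref{four}, each nontrivial signed sum of the rounded family has $|\hat\mu_{\ell'}|\le2^{-P}$ for all $\ell'\ge\ell$, so $\int F\,d\mu_{\ell'}\le2$. By Markov's inequality the total failure probability is at most $(4n)^k2^{o(Dk)}\exp(-Dk/20)=o(1)$.
\end{proof}

The {\em class} of $a\in\Q^*$ modulo $q$ is the set of $a'\in\Q$ with $v_p(a'-a)\ge v_p(qa)$ for all primes $p\mid q$. We say that an element of $A$ lies in a class if its value does. The class is {\em rich} if $k^{0.9}\le q\le k^2$ and it contains $k$ elements of $A$.

\begin{lem}\label{rich}
Every rich class has the following properties.
\begin{itemize}
\item[(a)] Its modulus is a prime $p\le k/P^6$.
\item[(b)] Each coordinate is nonzero in $x_a$ for at most $tLP$ elements $a\in A$ of the class.
\item[(c)] Let $B\subset A$ consist of $k$ elements of the class, of layer at least $\ell$. Let $(y,j)=(0,k/P^3)$, or let $j=0$ and $y\in\R^{X_\ell}$ with $|y|_\infty\le\sqrt t/P^3$. Then some $\lambda\in[-1,1]^B$ has $\sum\lambda_b=j$ and $|\sum\lambda_bx_b-y|_*=0$.
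\end{itemize}
\end{lem}

\begin{proof}
Only $2^{o(k)}$ classes with $q\le k^2$ meet the supports. Since $n/K=o(k)$, we may assume that no class of probability $O(1/K)$ is rich.

Suppose that an attached prime $p$ divides $q$. Let it be attached to $\nu$ blocks of $X_\ell$. Then $p^\nu\val a$ is $p$-integral on $G_\ell$. A nontrivial character of its residue modulo $p^2$ is either nonzero on $(0,1/Q_\ell)$, or vanishes on all rows not reserved for $p$ and is nonzero on $f^0_{p,\nu}$. By \eqref{four} and Lemma \ref{gen}(c), the residue is uniform under $\mu_\ell$ up to an error $2^{-P}$. So a class modulo $p$ has $\mu_\ell$-measure at most $2/p$ for one value of $\nu$, and at most $2/p^2$ for the others. Each $\nu$ occurs in a fraction $O(p/K)$ of the layers. The class therefore has probability $O(1/K)$.

Otherwise $\val x$ is integral at the primes dividing $q$, by Lemma \ref{gen}(d). The class of $a$ can meet $\val G_\ell$ only if $i_p=v_p(Q_\ell a)\ge0$ for all $p\mid q$. Given $\ell$ and $x$, it then prescribes $Q_\ell w$ modulo $q\prod p^{i_p}$, and has probability at most $(q\prod p^{i_p})^{-1}+2^{-P}$. This excludes $q>K$. If $p\mid q$ and $p\le k/P^6$, the average of this bound over $\ell$ is $O(1/qL_p)$. For composite $q\le K$ we can choose $p$ with $L_p=k^{1/5}$, and (a) follows.

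For the remaining prime moduli the same estimate gives the following. If an event depending only on $(\ell,x)$ has probability at most $\alpha$ in each layer, then its intersection with the class has probability at most $\alpha k\log^3k/2n$. Chernoff's bound now gives (b).

For (c) we claim that, for every real codeword $\xi$ on $X_\ell$ and every real $\beta$,
\begin{equation}\label{slab}
|\beta|\ge2P^2\ \text{ or }\ |\xi|_1\ge P^2k/\sqrt t\quad\Longrightarrow\quad\mu_\ell(|\xi\cdot x-\beta|\le1)\ll1/P .
\end{equation}
Delete the $m_0$ largest entries of $\xi$ in each block, and let $\sigma^2$ be the variance of the remaining part of $\xi\cdot x$. By Lemma \ref{code}(a) with $i=\lfloor m_0/2\rfloor$, the remaining entries are at most $P^2\sigma/\sqrt t$. If $\sigma\ge P$, the Berry--Esseen theorem gives \eqref{slab}. If $\sigma<P$, delete instead the $\lfloor m/t^2\rfloor$ largest entries in each block. The vector $x$ meets them with probability at most $2L/t$, and the rest has variance at most $P^{2+o(1)}$ by Lemma \ref{code}(a). Lemma \ref{code}(b) and Cauchy--Schwarz give $|\xi|_1\le P^{1+o(1)}Lm/\sqrt t$. Hence $|\beta|\ge2P^2$, and Chebyshev's inequality gives \eqref{slab}.

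By convexity it suffices to treat $2^{o(k)}$ targets $(y,j)$. If (c) fails, separation gives a real codeword $\xi$ on $X$ and a real $\beta$ with
$$\xi\cdot y-\beta j=k/2>\sum_{b\in B}|\xi\cdot x_b-\beta| .$$
So $k'=\lceil k/2\rceil$ elements satisfy $|\xi\cdot x_b-\beta|\le1$. Take the pair $(\xi,\beta)$ of least Euclidean norm satisfying these inequalities and the equation. By Carath\'eodory's theorem it is determined by at most $Lm+1$ of the elements. The equation implies the hypothesis of \eqref{slab} in all layers from $\ell$ on. The failure probability is thus at most
$$2^{o(k)}\binom{2n}{k'}2^{k'}\Big(\frac{k\log^3k}{2n}\Big)^{k'}O(1/P)^{k'-Lm-1}=o(1).$$
\end{proof}

To {\em round} $\lambda\in[-1,1]^B$ is to choose independent $\eps_b\in\{0,\operatorname{sgn}\lambda_b\}$ with mean $\lambda_b$. Suppose that $B$ is a $k$-subset of $A$ in a rich class, and $|\lambda|_\infty\le\eta$ with $\eta\ge1/t$. By Lemma \ref{rich}(b) and Bernstein's inequality, with probability $1-o(1)$,
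\begin{equation}\label{round}
\Big|\sum(\eps_b-\lambda_b)\Big|\le k^{0.6},\qquad\Big|\sum(\eps_b-\lambda_b)x_b\Big|_\infty\le\sqrt{\eta tLP}\,\log k .
\end{equation}

\section{The main result}

We begin with a list of vectors to which Lemma \ref{cube} can be applied.

\begin{lem}\label{moves}
Let $B\subset A$ consist of $k$ elements of layer at least $\ell$. There are a set $S_0\subset X_\ell$, a $\{0,\pm1\}$-matrix $\Theta:\Z^{X_\ell\setminus S_0}\to\Z^u$ with $u\le\log^4k$, and a list $Y$ of at most $2Lm$ vectors in $\Z^{X_\ell}$, with the following properties.
\begin{itemize}
\item[(a)] The rows and columns of the matrix formed by $Y$ have $\ell_1$-norm $P^{O(1)}$.
\item[(b)] For each $\theta\in\Spec(B)$ there is a real vector $\zeta$ with $|\zeta|_2^2\le Pm/t$ and $\|\theta y-\zeta\cdot y\|\le P/k$ for all $y\in Y$.
\item[(c)] Delete at most $m/t^{0.01}$ members of $Y$. Then there is $S\supset S_0$ with $|S|\le m_0$ such that each $z\in\Z^{X_\ell\setminus S}$ is within sup-distance $P^{O(1)}\lceil|\Theta z|_\infty/m\rceil$ of an integer combination of the remaining members, with coefficients at most $P^{O(1)}|z|_\infty$. If nothing is deleted, $S=S_0$.
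\end{itemize}
\end{lem}

\begin{proof}
Take $\Phi$ from Lemma \ref{spec}, and call $z$ {\em null} if $\|\Phi z\|\le1/k$. Let $v$ be a power of $2$ in $[m/P^3,2m/P^3)$. Choose successively disjoint sets $D_1,\dots,D_{v+1}\subset X_\ell$, each maximal among the remaining coordinates subject to having no nontrivial null signed sum. By pigeonhole $|D_i|\le\log^4k$. Put $S_0=D_1\cup\dots\cup D_v$ and $D_{v+1}=\{e_1,\dots,e_u\}$.

By maximality, for each $e\notin S_0$ there are $\Theta_{je}\in\{0,\pm1\}$ with $e-\sum_j\Theta_{je}e_j$ null. Also, for each $i\le v$ there is a signed sum $e_j^i$ of $D_i$ with $e_j-e_j^i$ null. Identify $\{1,\dots,v\}$ with a hypercube, and assign vertices $i(e)$ to the $e\notin S_0$ as evenly as possible. Let $Y$ consist of
$$y_e=e-\sum_j\Theta_{je}e_j^{i(e)}\quad(e\notin S_0),\qquad e_j^i-e_j^{i'}\quad(j\le u,\ ii'\text{ an edge}).$$
Then (a) is clear, and (b) follows from Lemma \ref{spec}.

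For (c), delete the edges which have lost a vector, and take $V$ from Lemma \ref{flow}. Form $S$ by adding to $S_0$ all $e$ such that $y_e$ is deleted or $i(e)\notin V$. We have
$$z-\sum z_ey_e=\sum_j\sum_{i\in V}F_j(i)e_j^i,$$
where $|F_j|_\infty\le P^{O(1)}|z|_\infty$ and $\sum_iF_j(i)=(\Theta z)_j$. Change each $F_j(i)$ by at most $\lceil|\Theta z|_\infty/|V|\rceil$ to make these sums zero, and apply Lemma \ref{flow}.
\end{proof}

Now let $B\subset A$ be a set of $5k$ elements whose values form an admissible set. Let $B^+$ consist of $k$ elements of $B$ of highest layer, and let $\ell_2$ be the least layer in $B^+$. A {\em test} on $B'\subset B\setminus B^+$ is an element $g=(z,w)\in G_{\ell_2}$ with $|z|_*\le t^{0.45}$ and $|w|\le k^2T_{\ell_2}$, together with a signed sum of at most $k/t^{0.1}$ elements of $B'$ having the same value as $g$. The weight and support of the test are those of the signed sum, which may be empty.

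Admissibility is used only in the following lemma.

\begin{lem}\label{key}
There is $B'\subset B\setminus B^+$ with $|B'|=4k-o(k)$ and the following property. Let $\tau\in\T^d$, and let $g_0$ be a signed sum of $B'$ of weight $j_0$ with $|x_{g_0}|_*\le t^{0.45}$. Then some homomorphism $\psi:G_{\ell_2}\to\T^d$ vanishes on the checks and satisfies $\|\psi g_0-j_0\tau\|\le0.3$ and
\begin{equation}\label{test}
\|\psi g-j\tau\|\le1/100\quad\text{for every test $g$ on $B'$ of weight $j$.}
\end{equation}
\end{lem}

\begin{proof}
Write $\ell=\ell_2$ and $T=T_\ell$, and apply Lemmas \ref{spec} and \ref{moves} to $B^+$. Apply Lemma \ref{cube} to the $o(k)$ vectors $2^iy$ with $y\in Y$ and $1\le2^i\le t^{0.47}$. By Lemma \ref{moves}(a),(b) we may take $E=t^{0.94}P^{O(1)}m/t$. Delete from $Y$ the members which lose a multiple, and take $S$ from Lemma \ref{moves}(c). On $G'=\Z^{X_\ell\setminus S}\times Q_\ell^{-1}\Z$ define
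$$\Psi(z,w)=\big(\Theta z/k^5,\ w/k^5T,\ \Phi(0,w)\big)\in\T^{D'},\qquad D'\le2\log^4k .$$
Suppose that $|z|_\infty\le t^{0.46}$, $|w|\le k^3T$ and $\|\Psi(z,w)\|<k^{-6}$. Then $\Theta z=0$, so $z$ is a signed sum of the surviving $2^iy$. Also $|w|\le T/k$, so by Lemma \ref{spec} we may take $y_0=(0,w)$ in Lemma \ref{cube}. Therefore
\begin{equation}\label{reach}
(z,w)\text{ is a signed sum of $B^+$ of weight zero.}
\end{equation}

By Lemma \ref{code}(c), we can add checks to any test, and to $g_0$, so that it lies in $G'$ and has $|z|_\infty\le R=4t^{0.45}$. We work with all representatives of this kind. Choose successively $P^5$ lists of tests on $B\setminus B^+$, all supports being disjoint. Let each list be maximal subject to having no nontrivial signed sum of weight zero with $\|\Psi\|\le2^{-P}$. By pigeonhole each list has at most $P^2$ members. Let $B'$ consist of the elements of $B\setminus B^+$ outside all the supports.

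It suffices to treat one coordinate, so let $\tau\in\T$. Let $g_i$ ($i\ge1$) be the chosen tests, of weights $j_i$. The function $\kappa(x)=\prod\max(0,1-k^6\|x_i\|)$ on $\T^{D'}$ has nonnegative Fourier coefficients with sum $1$. Choose $\nu\in\Z^{D'}$ with these probabilities and put $\theta=\nu\cdot\Psi$. Then $\E\,\ee(\theta g)=\kappa(\Psi g)\ge0$. By \eqref{reach} and admissibility, this vanishes for every signed sum $g$ of $g_0,g_1,\dots$ whose total weight in $B$ is nonzero. Expanding
$$F_\tau=\prod_{i\ge1}\cos^2\pi(\theta g_i-j_i\tau)$$
we obtain
$$\E F_\tau=\E F_0\ge\Pr(\nu=0)=k^{-6D'},\qquad\E\big[F_\tau\cos2\pi(\theta g_0-j_0\tau)\big]\ge0 .$$
The outcomes with $F_\tau<2^{-P}$ or $|\nu|_\infty>2^{P/2}$ contribute at most $2^{-P/3}=o(k^{-6D'})$. So some other outcome has $\|\theta g_0-j_0\tau\|\le1/4+o(1)$.

For this outcome $\sum_{i\ge1}\|\theta g_i-j_i\tau\|^2\le P$. By Cauchy--Schwarz, in one of the lists the sum of the $\|\theta g_i-j_i\tau\|$ is at most $1/P$. By the maximality of that list, $\|\theta g-j\tau\|\le2/P$ for every test on $B'$.

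Let $C$ be the lattice of integer combinations of checks vanishing on $S$. Every point of its span is within $O(P)$ of $C$: round the coefficients and apply Lemma \ref{code}(c). Its elements of norm at most $R$ are tests of weight zero. Lemma \ref{lin} gives $\xi$ with $|\xi|_1\le20/PR$ such that $\theta-\xi$ vanishes on $C$. By Lemma \ref{code}(c), $G'/C$ is the quotient of $G_\ell$ by the checks. So $\theta-\xi$ extends to the required $\psi$.
\end{proof}

Call $\tau\in\T^d$ {\em Diophantine} if $\|j\cdot\tau\|\ge c|j|_\infty^{-d-1}$ for all nonzero $j\in\Z^d$. Here $c>0$ is a constant so small that these $\tau$ have measure at least $0.9$. Put $\epsilon=s^{11}/k$.

\begin{lem}\label{conc}
Let $\tau$ be Diophantine and let $\theta:G_\ell\to\T^d$ be exact. Let $\xi$ be a $d$-tuple of real vectors of $\ell_2$-norm at most $2s^{10}/\sqrt k$. Suppose that
$$\mu_\ell(\|\theta a+\xi\cdot x_a-\tau\|\le2\epsilon)=k^{-\sigma},\qquad\sigma\le1+\gamma .$$
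Then $\sigma\ge0.95$, and $\|\theta a_0-\tau\|\le k^{-0.95}$ for some $a_0$ in the support of $\mu_\ell$. Moreover $\theta=\chi+\zeta\val$, where $\zeta\in\R^d$, $|\zeta|_\infty\le k^{O(1)}/T_\ell$, and $\chi$ is exact with image of order at most $k^{1.01}$.
\end{lem}

\begin{proof}
Discard the outcomes with $|x|_1>3tL$ and split the event dyadically. We find $y\ge0$ and a part of measure $k^{-\sigma-o(1)}$ on which $|\xi\cdot x|_\infty\le k^y\epsilon$, and on which also $|\xi\cdot x|_\infty>k^y\epsilon/2$ if $y>0$. A point $a_0$ of this part has $\|\theta a_0-\tau\|\le3k^y\epsilon$.

If $y>0$, then on this part $x$ meets one of the at most $k^{1-2y}$ coordinates where $\xi$ exceeds $k^y\epsilon/6tL$. Conditioning on that entry of $x$, we see that some ball of radius $2\epsilon$ contains $\theta a+\xi\cdot x_a$ with probability at least $k^{2y-\sigma-o(1)}$. This also holds if $y=0$.

Put $N=1/\epsilon$. By (T2) there is $Z\subset[-N,N]^d\cap\Z^d$ with $|Z|\ge N^dk^{2y-\sigma-o(1)}$ on which $|\hat\mu_\ell(j\cdot(\theta+\xi))|\ge k^{-2}$. By \eqref{four}, for $j\in Z$ we have $j\cdot\theta(0,w)=\zeta_jw$ with $|\zeta_j|\le1/T_\ell$. The $\zeta_j$ are so small that they obey every integer relation among $d+1$ members of $Z$ with coefficients at most $k^{200}$. By Cramer's rule $\zeta_j=j\cdot\zeta$, with $|\zeta|_\infty\le k^{O(1)}/T_\ell$. Put $\chi=\theta-\zeta\val$. For $j\in Z$ the exact character $j\cdot\chi$ vanishes on $Q_\ell^{-1}\Z$, and by \eqref{four} it has $\langle j\cdot\chi\rangle\le P^{-4}$ on each block.

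We claim that $j\cdot\chi$ is constant on a set $Z^*\subset Z$, of some affine dimension $d-\Delta$, with
\begin{equation}\label{zstar}
|Z^*|\ge(k^{1/2}s^{O(1)})^{-\Delta}|Z|\ge N^dk^{2y-\sigma-\Delta/2-O(\gamma)} .
\end{equation}
We shrink $Z$ one block at a time. Assume that $j\cdot\chi$ is independent of $j\in Z$ on the earlier blocks, and restrict to the present block. Take $Z_1$ from Lemma \ref{gen}(a), and for this step translate so that $0\in Z_1$. Let $\xi_j$ represent $j\cdot\chi$. Let $\Lambda$ be the linear map on the span of $Z_1$ which agrees with $j\mapsto\xi_j$ on a basis chosen from $Z_1$. By Cramer's rule and Lemma \ref{gen}(b), $\xi_j$ and $\Lambda j$ differ in at most $m/P^5$ coordinates for each $j\in Z_1$.

Choose $P^3$ coordinates at random. For some choice, $\xi_j=\Lambda j$ on them for half of the $j\in Z_1$ and, by Lemma \ref{rel}(c), any two distinct $\xi_j$ differ by at least $k^{-1/2}s^{-4}$ on one of them. Let $\rho$ be the rank of $\Lambda$ on these coordinates. By a volume bound, that half of $Z_1$ gives at most $(3k^{1/2}s^4)^\rho$ vectors $\xi_j$. The largest fibre $Z_2$ satisfies
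$$|Z_2|\ge\tfrac12s^{-7d}(3k^{1/2}s^4)^{-\rho}|Z|,\qquad\dim Z_2\le\dim Z-\rho .$$
If $\dim Z_2<\dim Z$, replace $Z$ by $Z_2$. Otherwise, for $j\in Z-Z$, the restriction of $j\cdot\chi$ is small and has order at most $k^{200}$. It vanishes by Lemma \ref{rel}(c), and we keep $Z$. This proves the claim.

Since $|Z^*|\ll N^{d-\Delta}$, \eqref{zstar} gives $\Delta\le2$. Define $U$ by $|Z^*|=(N/U)^{d-\Delta}$. By pigeonhole there is a nonzero $j\in Z^*-Z^*$ with $|j|_\infty\ll U$ and $|j\cdot\zeta|\ll U/NT_\ell$. As $j\cdot\theta a_0=(j\cdot\zeta)\val a_0$, we get
$$U^{-d-1}\ll\|j\cdot\tau\|\ll UPk^y\epsilon .$$
On the other hand, \eqref{zstar} gives $U^{d-2}\le k^{\sigma-2y-\Delta/2+O(\gamma)}$. Hence
$$1-y\le\tfrac{102}{98}(\sigma-2y-\Delta/2)+O(\gamma).$$
For small $\gamma$ this forces $\Delta=0$, $y\le0.04$ and $\sigma\ge0.95$.

Finally, the lattice $\{j:j\cdot\chi=0\}$ has at least $|Z^*|$ points in $[-2N,2N]^d$, and they span $\R^d$. Its index, which is the order of the image of $\chi$, is thus $O(N^d/|Z^*|)\le k^{1.01}$.
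\end{proof}

Obtain $B''$ from $B'$ by removing $k$ elements of highest layer.

\begin{lem}\label{struct}
Let $\tau$ be Diophantine, and let $\psi$ vanish on the checks and satisfy \eqref{test}. Then
$$\psi b=\chi b+\xi\cdot x_b+O(k^{-2})\qquad(b\in B''),$$
where $\xi$ is a $d$-tuple of real codewords of $\ell_2$-norm at most $k^{-0.4}$, and $\chi$ is exact on some $G_\ell\supset B''$, with image of order at most $k^{1.01}$. Moreover $\chi$ takes one value $\beta$ on all but $k^{0.6}$ elements of $B''$, and $\|\beta-\tau\|\le k^{-0.94}$. The order of $\beta$ is a prime $p$, and these elements lie in a rich class modulo $p$.
\end{lem}

\begin{proof}
We first work with one coordinate of $\psi$. By Lemma \ref{code}(b), the condition on $z$ in a test holds when $|z|_2\le\sqrt k/s$.

Let $\beta_v\in(-\frac12,\frac12]$ represent the value of $\psi$ on the relation $v$. An integer combination $\sum\lambda_vv$ with $|\lambda|_2\le\sqrt k/s^4$ is a test of weight zero. Building it one term at a time, we get $|\sum\lambda_v\beta_v|\le1/100$ as a real number. So the $i$-th largest $|\beta_v|$ is at most $s^4/\sqrt{ik}$ for $i\le k/s^8$, and $\sum\beta_v^2\le s^{18}/k$. By Lemma \ref{rel}(a), $\psi=\theta+\xi$, where $\theta$ is exact and $\xi$ is a real codeword with $|\xi|_2\le s^{10}/\sqrt k$.

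Let $\phi_b\in(-\frac12,\frac12]$ represent $\psi b-\tau$. In the same way, the sum of any $\lfloor\sqrt k/s^2\rfloor$ of the $|\phi_b|$ is at most $1/100$. So
\begin{equation}\label{phi}
|\phi_b|\le s^2/\sqrt k\quad\text{for all but $\sqrt k$ elements $b\in B'$.}
\end{equation}
Let $\lambda$ be a real vector supported on these elements, with $|\lambda|_\infty\le s^{-5}$ and $|\sum\lambda_bx_b|_2\le\sqrt k/2s$. We cannot have $\lambda\cdot\phi=1/2$. Indeed, by Chebyshev's inequality, rounding $\lambda$ would give a test with $\sum\eps_b\phi_b=1/2+o(1)$. So $|\lambda\cdot\phi|<1/2$ on this symmetric convex set. By duality, on these elements $\phi_b=\xi'\cdot x_b+\phi'_b$ with $|\xi'|_2\le s/\sqrt k$ and $|\phi'|_1\le s^5$.

Now use all $d$ coordinates. All but $o(k)$ elements of $B'$ satisfy
$$\|\theta b+(\xi-\xi')\cdot x_b-\tau\|\le\epsilon .$$
Apply Lemma \ref{dens} to $B'\setminus B''$, whose least layer we call $\ell_1$. By Lemma \ref{conc} each term of the resulting sum is at most $k^{-0.95}$. Since $L'\ge k^{1/5}$, at least two terms exceed $k^{-1-\gamma}$. Let their layers be $\ell>\ell'\ge\ell_1$.

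Lemma \ref{conc} in layer $\ell$ gives $\chi$, and $\theta=\chi+O(k^{-2})$ on the supports of all lower layers. The same lemma in layer $\ell'$ gives a value $\beta$ of $\chi$ with $\|\beta-\tau\|\le k^{-0.94}$.

Since $\tau$ is Diophantine, each nonzero $j$ with $j\cdot\beta=0$ has $|j|_\infty\gg k^{0.94/102}$. By Minkowski's first theorem, $\beta$ has order $q\ge k^{0.9}$. By his second theorem, the lattice $\{j:j\cdot\chi=0\}$ has $d$ independent vectors of length at most $k^{0.1}$. So distinct values of $\chi$ are at least $k^{-0.2}$ apart. By \eqref{phi}, $\chi b=\beta$ for all but $d\sqrt k$ elements of $B''$.

By Lemma \ref{rel}(b), $\chi$ factors through the infinite cyclic group $\val G_\ell$. Hence its fibre over $\beta$ lies in a class modulo $q$. This class is rich, so $q$ is prime by Lemma \ref{rich}(a).
\end{proof}

The last ingredient is a signed sum with weight close to $p$ and a small $x$-part.

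\begin{lem}\label{special}
Let $C^+,C^-\subset A$ be disjoint $k$-sets in a rich class modulo $p$, with layers at least $\ell$ and at most $\ell$ respectively. Then some signed sum $g_0$ of $C^+\cup C^-$ has weight $p+O(k^{0.6})$, lies in $G_\ell$, and satisfies $|x_{g_0}|_*\le t^{0.34}$.
\end{lem}

\begin{proof}
Apply Lemma \ref{moves} to $C^+$, and take the map $\pi$ of Lemma \ref{code}(c) for $S_0$. Since $p\le k/P^6$, Lemma \ref{rich}(c) gives $\lambda$ on $C^-$ with $|\lambda|_\infty\le P^{-3}$, $\sum\lambda_b=p$ and $|\sum\lambda_bx_b|_*=0$. Round $\lambda$, and put $g=\sum\eps_bb$ and $z=\pi\sum(\eps_b-\lambda_b)x_b$. Then $|x_g-z|_*=0$.

By Lemma \ref{rich}(b), each entry of $\Theta z$ has variance at most $k^{1+o(1)}$. Using \eqref{round}, we may assume that $g$ has weight $p+O(k^{0.6})$, that $|z|_\infty\le3\sqrt{tL}\,P^{-1}\log k$ and that $|\Theta z|_\infty\le m$. Apply Lemma \ref{moves}(c) to a nearest integer vector. We get an integer combination $z'$ of $Y$, with coefficients at most $\sqrt t\,P^{O(1)}$ and $|z-z'|_\infty\le P^{O(1)}$.

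Write $z'$ as a sum of terms $\pm y$, and distribute the terms independently and uniformly among $Lm$ pieces $z_i$. By Chernoff's bound and (T1), we may assume that each piece has at most $\sqrt t\,P^{O(1)}$ terms and that
$$\sum_i\big(\zeta\cdot(z_i-z'/Lm)\big)^2\le\sqrt t\,P^{O(1)}|\zeta|_2^2\quad\text{for all }\zeta .$$
The vectors $\zeta$ of Lemma \ref{moves}(b) satisfy $|\zeta\cdot z'|/Lm\le\sqrt{P/tL}\,|z'|_\infty=o(1)$. So Lemma \ref{cube} applies to $C^+$ and the pieces, with $E=mP^{O(1)}/\sqrt t$.

Let $g_0$ be $g$ minus the sum of the surviving pieces. It is a signed sum of $C^+\cup C^-$ with the same weight as $g$. The sum $z''$ of the deleted pieces has $|z''|_1\le mP^{O(1)}$ and $|z''|_\infty\le\sqrt t\,P^{O(1)}$. By Lemma \ref{code}(b),
$$|x_{g_0}|_*=|z-z'+z''|_*\le t^{1/3}P^{O(1)}\le t^{0.34}.$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The lower bound is Lemma \ref{lower}. Suppose that the upper bound fails, and construct $A$ as in Section 3. At least $n$ of its values have the same sign, and a rational dilate of them is a set of positive integers. Since $h(n)\ge5k$, a set $B$ as above exists.

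Apply Lemmas \ref{key} and \ref{struct} with any Diophantine $\tau$ and with the empty sum as $g_0$. All but $k^{0.6}$ elements of $B''$ lie in a rich class modulo a prime $p\ge k^{0.9}$. Remove the other elements. For each prime $p'\le k^{0.11}$, remove also $\lceil k^{0.6}\rceil$ elements of $B''$ whose values have least $p'$-adic valuation. From the remaining $3k-o(k)$ elements choose $C^+$, $C^-$ and $\ell$ as in Lemma \ref{special}. Let $g_0$ be the signed sum given by that lemma, and let $j_0$ be its weight.

Choose a Diophantine $\tau$ whose first coordinate satisfies $\|p\tau_1\|\ge0.4$. Apply Lemmas \ref{key} and \ref{struct} again, with this $\tau$ and $g_0$, to get $\psi,\chi,\xi,\beta$. The order of $\beta$ is the same prime $p$, since otherwise there would be a rich class modulo a product of two primes.

We claim that $\chi=\beta$ on all of $C=C^+\cup C^-$. The $p$-part of $\chi$ has order $p$, and is constant on our class. Every other primary part belongs to a prime $p'\le k^{0.11}$. It vanishes exactly where the $p'$-adic valuation exceeds some threshold, and it vanishes on all but $k^{0.6}$ elements of $B''$. So it vanishes on $C$, and the claim follows.

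From now on consider first coordinates only. Let $\eta$ represent $\beta_1-\tau_1$, with $|\eta|\le k^{-0.94}$. For a signed sum $g$ of $C$ of weight $j$,
\begin{equation}\label{last}
\psi g-j\tau_1=j\eta+\xi\cdot x_g+o(1)\pmod1 .
\end{equation}
We have $\|j_0\eta\|=\|p\tau_1\|+o(1)\ge0.4-o(1)$, whereas $\|\psi g_0-j_0\tau_1\|\le0.3$. Thus $|\xi\cdot x_{g_0}|\ge0.09$. Since $\xi$ is a codeword, there is $y\in\R^{X_\ell}$ with $|y|_\infty\le6t^{0.34}$ and $\xi\cdot y=1/2$.

By Lemma \ref{rich}(c) and scaling, there is $\lambda$ on $C^+$ with $|\lambda|_\infty\le t^{-0.15}$, $\sum\lambda_b=0$ and $|\sum\lambda_bx_b-y|_*=0$. Round it to a signed sum $g$. By \eqref{round} and Chernoff's bound, with probability $1-o(1)$ this is a test, of weight $j=O(k^{0.6})$. The variable $\xi\cdot x_g$ has mean $1/2$, and by Lemma \ref{rich}(b) its variance is at most $k^{o(1)}|\xi|_2^2=o(1)$. So \eqref{last} gives a test with $\|\psi g-j\tau_1\|=1/2-o(1)$, contrary to \eqref{test}.
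\end{proof}

\end{document}
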